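# No spin-glass phase in the "mobile-bond" model to all orders in the frustration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional "mobile-bond" model is treated analytically for samples equilibrated at the annealing temperature $T_q$. Up to a parity constraint and a relative error $O(1/N)$, it is a gauge-transformed $\pm J$ model with concentration $p=1/(1+e^{2/T_q})$ of antiferromagnetic bonds. For small $p$, the domain-wall free energy is then determined for all large system sizes and all temperatures outside one narrow interval. Below the interval it is positive and linear in the size, and above it is exponentially small. The interval is narrower than any given power of $p$. Thus neither model has a spin-glass phase at any order in $p$.

---

Two-dimensional Ising spin glasses are believed to have no spin-glass phase at positive temperature. Sunko [1] reported such a phase for samples whose bonds are annealed before being frozen, with a transition near the Onsager temperature $T_c$ for small $T_q$. Hartmann [2] computed ground states of up to $256^2$ spins and concluded that these samples are disguised ferromagnets, closely resembling the $\pm J$ model.

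For the $\pm J$ model itself, the absence of an intermediate phase rests on numerics [3] and on a heuristic duality argument [4]. Rigorous arguments give ferromagnetic order at low temperature for small $p$ [5], and no order above $T_c$ [6]. They leave open the region just below $T_c$, where the transition lies. The shift of the transition has been calculated perturbatively [7]. Recent rigorous work on weak disorder near criticality [8,9] assumes ferromagnetic bonds.

In this paper, the resemblance found in Ref. [2] is made exact. For weak frustration, spin-glass behavior is then excluded at all temperatures outside an interval of width $O(p^M)$, for every $M$. No correlation inequality is available for these samples. The proof instead renormalizes the scattering of free fermions by the antiferromagnetic bonds.

The model has $N=L^2$ spins on a torus, with $L$ a power of two, and energy

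$$\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j ,\qquad J_{ij}=\pm1,\qquad \sum_{\langle i,j\rangle} J_{ij}=0 .$$

Annealing consists of Metropolis spin flips and exchanges of adjacent bonds. This chain converges to the law proportional to $e^{-\mathcal H/T_q}$ on pairs $(J,S)$. A sample is obtained by drawing from this law and freezing $J$.

The bonds $\tau_{ij}=J_{ij}S_iS_j$ are gauge equivalent to $J$. Those with $\tau_{ij}=-1$ are called *defects*. Let $P_p$ be the law under which bonds are defects independently with probability

$$p=1/(1+e^{2/T_q}).\tag{1}$$

**Theorem 1.** *The law of $\tau$ is $P_p$ conditioned on an even number of defects, multiplied by a factor $1+O(1/N)$ that is uniform in $\tau$ and $T_q$.*

*Proof.* The weight of $\tau$ is $e^{\sum\tau_{ij}/T_q}\Pr(X=0)$, where $X=\sum\tau_{ij}S_iS_j$ and the spins are uniformly random. For an odd number of defects, $X\equiv2\pmod 4$ and the weight vanishes. Otherwise $X\in4\mathbb Z$, so

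$$\Pr(X=0)=\frac2\pi\int_{-\pi/4}^{\pi/4}\chi(s)\,ds,\qquad \chi(s)=\mathbb E\,e^{isX}.$$

For small $s$, the convergent high-temperature cluster expansion gives $\chi(s)=e^{-Ns^2+O(Ns^4)}$, uniformly in $\tau$.

For the remaining $s$, choose $cN$ sites with disjoint closed neighborhoods and average over their spins first. Their local fields are independent and equal $\pm2$ with probability $1/2$. Hence $|\chi(s)|\le(\cos^2s)^{cN}$ on the whole interval. It follows that $\Pr(X=0)=2(\pi N)^{-1/2}(1+O(1/N))$. ∎

Relation (1) is Nishimori's, familiar from unconstrained planted ensembles [10]. The additional point is that fixing the numbers of positive and negative bonds has no effect beyond parity. The values $p=0.10,\,0.11,\,0.12$ correspond to $T_q=0.910,\,0.957,\,1.004$, which explains the pairs matched numerically in Ref. [2].

As in Ref. [2], order is detected by a change of boundary conditions. Let $\Delta F=F_{\rm AP}-F_{\rm P}$ be the cost at temperature $T$ of making one direction antiperiodic. This quantity is gauge invariant. It is positive and growing in a ferromagnet, large with either sign in a spin glass, and vanishing in a paramagnet.

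**Theorem 2.** *For every integer $M\ge1$ and all sufficiently small $p>0$ there are $T_*$ and $\sigma>0$ with the following property. For all large $L$, with probability at least $1-L^{-3}$, a sample satisfies simultaneously*

$$\Delta F\ge\sigma L\quad\text{for all } 0\le T\le T_*-p^M,$$

$$|\Delta F|\le Te^{-\sigma L}\quad\text{for all } T\ge T_*+p^M .$$

*This holds for both the $\pm J$ model and the mobile-bond model. Moreover $T_*\to T_c$ as $p\to0$.*

By Theorem 1, a mobile-bond probability is at most three times the corresponding $P_p$-probability. It therefore suffices to work under $P_p$, with failure probability $2L^{-4}$.

Below, $c$ and $C$ depend only on $M$, whereas $\sigma$ may also depend on $p$. All three may change from line to line. The notation $X\lesssim Y$ means $X\le C\ln^C(1/p)\,Y$.

First, the contour representation is recalled. Identify bonds with edges of the dual lattice. Give each edge the weight $y_e=y=e^{-2/T}$, or $y_e=1/y$ if it is a defect. Let $Z_h$ be the total weight of the even edge sets in the homology class $h\in\mathbb Z_2^2$. These are the partition functions for the four boundary conditions, up to a common factor. Thus $\Delta F=T\ln(Z_0/Z_h)$ for a fixed $h\ne0$.

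Very low and very high temperatures are covered by the standard arguments [5,6].

- **$T\le1/3$.** With probability $1-e^{-cL}$, every closed trail of length $m\ge L$ contains at most $m/4$ defects. An even set in a class $h\neq0$ contains a trail of that class. Removing it gives $Z_h/Z_0\le\sum_{m\ge L}4L^23^me^{-m/T}$. Hence $\Delta F\ge L/2$, also in the limit $T=0$.
- **$T\ge10$.** In the Fortuin–Kasteleyn representation, given the spins, edges are open independently with probability at most $1-y<0.19$. Non-contractible open cycles are therefore exponentially unlikely. All other configurations have the same weight for the four boundary conditions, so $Z_h/Z_0=1+O(e^{-cL})$.

From now on $e^{-6}\le y\le e^{-1/5}$. Attach to every vertex four indices, one per incident edge, in the order right, left, up, down. Define an antisymmetric matrix $K$ from the blocks

$$\begin{pmatrix}0&1&-1&-1\\-1&0&1&-1\\1&-1&0&1\\1&1&-1&0\end{pmatrix},\qquad y_e\mathcal E=y_e\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

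The first block sits at each vertex. The second joins the two indices of the edge $e$, with the right or up index first. The classical Pfaffian formula [11] states that the four periodic or antiperiodic versions $K_\alpha$ satisfy

$$\pm\operatorname{Pf}K_\alpha=P_\alpha:=\sum_h(-1)^{h_1h_2+\alpha\cdot h}Z_h,\qquad Z_h=\tfrac14\sum_\alpha(-1)^{h_1h_2+\alpha\cdot h}P_\alpha .\tag{2}$$

A *field* assigns a vector in $\mathbb R^2$ to each edge. Distances are taken between edge midpoints in the maximum norm.

On the infinite lattice, let $K_\delta$ have uniform weights $y_c+\delta$, where $y_c=\sqrt2-1$. Let $G_\delta$ be its Green function, and write $G=G_0$. For uniform weight $y$, the determinant in Fourier space is

$$(1-2y-y^2)^2+2y(1-y^2)(2-\cos k_1-\cos k_2).$$

At $k=0$ the Pfaffian has a simple zero at $y_c$. Hence the translation-invariant solutions of $K_0\phi=0$ form a two-dimensional space $\mathcal N$. On $\mathcal N$, the form $\psi\wedge\phi$, defined as $\psi^{\mathsf T}\mathcal E\phi$ summed over one unit cell, is nondegenerate. Fix a basis with $\xi_1\wedge\xi_2=1$.

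Let $[\phi]_e$ be the sup-distance of $\phi$ from $\mathcal N$ on the edges within distance 2 of $e$. With $\rho=1+|e-f|$,

$$|G_\delta(e,f)|\le C\frac{e^{-c|\delta|\rho}}{\rho},\qquad [G_\delta(\cdot,f)]_e\le C\frac{e^{-c|\delta|\rho}}{\rho^2}.\tag{3}$$

Indeed, the adjugate vanishes at $k=0$, $\delta=0$. So $G_\delta$ is a combination of first differences of a lattice Green function of mass comparable to $|\delta|$, and of $\delta$ times that function. The standard Green function estimates give the first bound. They also show that near $e$ a column of $G_\delta$ is constant up to the second bound. The identity $K_0G_\delta=1-\delta\mathcal EG_\delta$ places this constant equally close to $\mathcal N$.

Frustration is controlled through the positivity of the contour weights.

**Lemma 1.** *Let $V$ change the weights of $k\geq 1$ edges, keeping them in $[e^{-7},e^7]$. Then $\det(1+G_\delta V)\ge c^k$. For $\delta\ne0$, independently of $k$,*

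$$|(K_\delta+V)^{-1}(e,f)|\le C^{1+|e-f|}.$$

*Proof.* Take $\delta\neq0$ and a large auxiliary torus, and put $Z=\sum_hZ_h$. By (2), $\max_\alpha|P_\alpha|\le Z\le4\max_\alpha|P_\alpha|$. Choose the maximizing $\alpha$ for the changed weights. Changing one weight changes $Z$ by a bounded factor, so $|P_\alpha(V)/P_\alpha(0)|\ge c^k$. The square of this ratio tends to $\det(1+G_\delta V)$ as the torus grows. The case $\delta=0$ follows by continuity.

An entry of $K_\alpha^{-1}$ is a Pfaffian minor divided by $\pm P_\alpha$. All principal Pfaffians of the vertex block have modulus at most one. The minor is therefore bounded by the total weight of the edge sets whose boundary is the pair of vertices concerned. Taking the symmetric difference with a shortest path bounds this weight by $C^{1+|e-f|}Z$. Now let the torus grow. ∎

Next, the lattice is divided into cells. Take a power of two $b$ with $b\le p^{-1/16}<2b$, and set

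$$\epsilon=b^{-2},\qquad r=b^2,\qquad \ell_j=b^{4+j},\qquad n=16M,\qquad k=8(n+4).$$

Join defects at distance at most $3r$ into clusters. For a cluster of at most $k$ defects, its *core* is the set of edges within distance $r$ of it.

Tile the plane by squares of side $\ell_0$. Then transfer each core entirely to the square containing its lexicographically first defect. The resulting edge sets are the cells of level 0. For $1\le j\le n$, a cell of level $j$ is the union of a $b\times b$ block of cells of level $j-1$, and has size $\ell_j$.

A level-0 cell is *good* if the concentric square of side $5\ell_0$ contains at most $k$ defects. This fails with probability at most $(Cb^{-8})^{k+1}$. A good cell is determined by the defects in that square. It has at most $k$ defects, and contains their cores. The cores and the transferred edges make up a fraction $O(\epsilon^2)$ of it.

For a cell $D$, let $d(e)$ be the distance from $e$ to the complement of $D$, and define

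$$\|\phi\|_D=\max_{e\in D}|\phi(e)|+\max_{e\in D,\ d(e)>2}d(e)\,[\phi]_e .$$

Solutions of the homogeneous equation are regular in this norm:

$$K_\delta\phi=0\text{ on }D\quad\Longrightarrow\quad\|\phi\|_D\le C\max_D|\phi|.\tag{4}$$

To see this, let $\zeta$ be the indicator of the box of radius $d(e)/2$ around $e$, and write $\zeta\phi=G_\delta K_\delta(\zeta\phi)$. The source $K_\delta(\zeta\phi)$ lies on $O(d(e))$ edges at distance of order $d(e)$ from $e$. Now apply (3).

Let $V$ be a change of weights in a cell $D$ of size $\ell$. When $1+GV$ is invertible, the scattering matrix $\mathcal T=V(1+GV)^{-1}$ is antisymmetric and supported on $D$. Call $V$ *weak* if, for $\|\phi\|_D,\|\psi\|_D\le1$,

$$|G\mathcal T\phi|\lesssim\epsilon\ \text{ off the cores in }D,\qquad |G\mathcal T\phi|\lesssim1\ \text{ on them},\tag{W1}$$

$$|\psi^{\mathsf T}\mathcal T\phi|\lesssim\epsilon\ell .\tag{W2}$$

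Here (W1) includes the edges outside $D$. The *mass* of the cell is $m=\xi_1^{\mathsf T}\mathcal T\xi_2/\ell$. By (3) and (W2), at distance $d\ge\ell$ from $D$,

$$|G_\delta\mathcal T\phi|\lesssim\epsilon\,(\ell/d)\,e^{-c|\delta|d}.\tag{5}$$

Write $V_D(y)$ for the change from the critical weights to the true weights in $D$. For a good cell of level 0, $V_D(y_c)$ involves at most $k$ edges. Lemma 1 and Cramer's rule bound the entries of $\mathcal T$ by $C$. By (3), $V_D(y_c)$ is therefore weak.

Two deterministic lemmas carry this property to larger cells. In both, the cells are unions of good level-0 cells.

**Lemma 2 (shifting the weights).** *Let $V$ be weak in a cell $D$ of size $\ell$. Let $U$ change the weights in $D$ by amounts $|u_e|\le C\kappa/\ell$, where $\kappa\le b^{-1/2}$. Then the scattering matrix $\mathcal T'$ of $V+U$ exists and satisfies (W1) with $\epsilon+\kappa$ in place of $\epsilon$. For $\|\phi\|_D,\|\psi\|_D\le1$,*

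$$|\psi^{\mathsf T}(\mathcal T'-\mathcal T)\phi|\lesssim\sum_e|u_e| .$$

*If $\kappa\lesssim\epsilon$, then $V+U$ is weak. If in addition $u_e=u$ on all non-defect edges, then $|m'-m-u\ell|\lesssim\epsilon^2$.*

*Proof.* Put $\mathcal R=1-G\mathcal T$. The total field $\varphi=(1+G(V+U))^{-1}\phi$ must solve

$$\varphi=\mathcal R(\phi-GU\varphi).$$

By (W1), $\max_D|\mathcal R\phi|\lesssim\|\phi\|_D$. By (3), $\|GU\varphi\|_D+\sup|GU\varphi|\lesssim\kappa\max_D|\varphi|$. The equation is thus a contraction, and $\max_D|\varphi|\lesssim1$. The two estimates follow from

$$G\mathcal T'\phi=G\mathcal T\phi+\mathcal RGU\varphi,\qquad \psi^{\mathsf T}(\mathcal T'-\mathcal T)\phi=(\mathcal R\psi)^{\mathsf T}U\varphi .$$

For the mass, take $\psi=\xi_1$ and $\phi=\xi_2$. Off the cores, $\mathcal R\psi$ and $\varphi$ differ from $\xi_1$ and $\xi_2$ by $\lesssim\epsilon$. The cores and the deformation of the square affect only $O(\epsilon^2\ell^2)$ edges. ∎

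**Lemma 3 (merging cells).** *Let $D$ be a $b\times b$ block of cells $D_i$ of size $\ell$, with weak perturbations $V_i$ of masses $m_i$. Suppose that every dyadic square $Q$ of indices satisfies*

$$\Big|\sum_{i\in Q}m_i\Big|\lesssim\epsilon\,\operatorname{side}(Q).\tag{6}$$

*Then $\sum_iV_i$ is weak in $D$.*

*Proof.* Let $\|\phi\|_D,\|\psi\|_D\le1$. The multiple-scattering equations [12] for the field $\phi_i$ incident on $D_i$ are

$$\phi_i=\phi-\sum_{i'\ne i}G\mathcal T_{i'}\phi_{i'} .$$

A solution gives $\mathcal T\phi=\sum_i\mathcal T_i\phi_i$. By (W1), (4) and (5),

$$\|G\mathcal T_{i'}\phi_{i'}\|_{D_i}\lesssim\epsilon\,\|\phi_{i'}\|_{D_{i'}}/|i-i'| .$$

The system is therefore a contraction, and $\|\phi_i-\phi\|_{D_i}\lesssim b\epsilon$. Replacing each $\phi_i$ by $\phi$ costs $\lesssim b^2\epsilon^2=\epsilon$ in (W1) and $\lesssim b^3\epsilon^2\ell=\epsilon b\ell$ in (W2). It remains to estimate $\sum_i\mathcal T_i\phi$.

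For any numbers $a_i$, condition (6) implies

$$\Big|\sum_im_ia_i\Big|\lesssim\epsilon\Big(b^{-1}\sum_i|a_i|+\sum_{i\sim i'}|a_i-a_{i'}|\Big),\tag{7}$$

where $i\sim i'$ denotes nearest neighbors. To prove (7), telescope $a$ over its dyadic averages. The averages over a square of side $s$ and over its parent differ by at most $Cs^{-1}\sum|a_i-a_{i'}|$, summed within the parent. Apply (6) to each square, and add the $\log_2b$ scales.

Let $d_i$ be one plus the distance of $i$ from the boundary of the block. By the definition of $\|\cdot\|_D$, there are bounded $\phi^i\in\mathcal N$ with

$$\|\phi-\phi^i\|_{D_i}\le C/d_i,\qquad |\phi^i-\phi^{i'}|\le C/d_i\quad(i\sim i').$$

One may take $\phi^i=0$ for $d_i<3$. Choose $\psi^i$ in the same way. Then (W2) for $D_i$ gives

$$|\psi^{\mathsf T}\mathcal T_i\phi-\ell m_i\,\psi^i\wedge\phi^i|\lesssim\epsilon\ell/d_i .$$

Since $\sum_i1/d_i\lesssim b$, inequality (7) with $a_i=\psi^i\wedge\phi^i$ proves (W2) for $D$.

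For (W1) at an edge $e$, let $\rho_i=1+\operatorname{dist}(e,D_i)/\ell$. The boundedly many cells with $\rho_i<3$ are covered by their own bound (W1). For the others, take $\psi$ to be a column of $G(\cdot,e)$. By (3), it has approximants $\psi^i\in\mathcal N$ with

$$\ell|\psi^i|\le C/\rho_i,\qquad \ell\|\psi-\psi^i\|_{D_i}\le C/\rho_i^2 .$$

Put $a_i=\ell\,\psi^i\wedge\phi^i$ for these cells, and $a_i=0$ for the near ones. Then $|a_i|\le C/\rho_i$. With $w_i=\rho_i^{-2}+(\rho_id_i)^{-1}$, one has $|a_i-a_{i'}|\le Cw_i$, and each approximation error is $\lesssim\epsilon w_i$. Finally $\sum_i1/\rho_i\le Cb$ and $\sum_iw_i\le C\ln^2b$. So (7) proves (W1). ∎

Now the temperature is tuned, one level at a time, so that (6) is very likely. Start from $y_0=y_c$. Suppose that good cells of level $j$ have been defined, that $V_D(y_j)$ is weak in each of them, and that a cell is bad with probability at most $\epsilon$. Assign mass zero to bad cells and put

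$$y_{j+1}=y_j-\mathbb E\,m_D(y_j)/\ell_j .$$

By Lemma 2, good cells remain weak at $y_{j+1}$, and $|\mathbb E\,m_D(y_{j+1})|\lesssim\epsilon^2$. Let $\mu_j\lesssim\epsilon$ be the deterministic bound on $|m_D(y_{j+1})|$.

Call a cell of level $j+1$ *good* if all its subcells are good and, at $y_{j+1}$,

$$\Big|\sum_{i\in Q}(m_i-\mathbb Em_i)\Big|\le\mu_j\operatorname{side}(Q)\ln(1/p)$$

for every dyadic square $Q$. Since $b\epsilon^2\le\epsilon$, this implies (6). By Lemma 3, a good cell of level $j+1$ is weak at $y_{j+1}$.

The subcells split into 25 classes of independent cells. By Hoeffding's inequality, the last condition fails with probability at most $Cb^2e^{-c\ln^2(1/p)}$. The induction therefore continues up to level $n$. There are only $n$ steps, so the logarithmic losses stay within the meaning of $\lesssim$. A union bound gives

$$P_p(\text{a level-}n\text{ cell is bad})\le\ell_n^{-54}.\tag{8}$$

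Define $y_*=y_n$ and $T_*=-2/\ln y_*$. Then $|y_*-y_j|\lesssim\epsilon/\ell_j$, and in particular $T_*\to T_c$ as $p\to0$. By Lemma 2, every good cell of every level is weak at $y_*$. Note that goodness does not depend on the temperature at which the sample is studied.

Let now $|T-T_*|\ge p^M$. Then $\delta=y-y_*$ satisfies $|\delta|\ge1/\ell_n$. Choose the reference weight

$$\bar y=\begin{cases}y_c+\delta,&|\delta|\le b^{-1/2}/\ell_0,\\ y,&\text{otherwise,}\end{cases}$$

and let $\bar G$ be its Green function. In both cases $\bar y-y_c$ has the sign of $\delta$, and modulus at least $|\delta|/2$.

For a set $A$ of level-$n$ cells, let $K^A$ have the true weights in these cells and the weight $\bar y$ elsewhere. For finite $A$, its inverse $G^A$ exists by Lemma 1. Put $\lambda=\ell_n^{-2}$.

**Lemma 4 (decay).** *If $A$ is finite and all its cells are good, then $|G^A(e,f)|\le\ell_n^2e^{-\lambda|e-f|}$.*

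*Proof.* Suppose first that $|\delta|\le b^{-1/2}/\ell_0$. Choose $j$ so that $\kappa=|\delta|\ell_j\in[b^{-3/2},b^{-1/2}]$, and split $A$ into level-$j$ cells $D$.

The change of weights in $D$ relative to $\bar y$ equals $V_D(y_*)$, except for $O(|\delta|)$ on the defects. Let $\mathcal T_D$ be its scattering matrix, still formed with $G$. By Lemma 2, it satisfies (W2), and (W1) with $\kappa$ in place of $\epsilon$.

Let $\varphi_0$ be a column of $\bar G(\cdot,f)$. The corresponding column of $G^A$ is $\varphi_0-\sum_D\bar G\mathcal T_D\phi_D$, where the incident fields solve

$$\phi_D=\varphi_0+(G-\bar G)\mathcal T_D\phi_D-\sum_{D'\ne D}\bar G\mathcal T_{D'}\phi_{D'}\quad\text{on }D.\tag{9}$$

For $\|\phi\|_D\le1$, the bounds (W1) and (5) give $|G\mathcal T_D\phi|\lesssim\ell_j/(\ell_j+d)$ at distance $d$ from $D$. Insert this into $G-\bar G=\delta\,\bar G\mathcal EG$ and use (3). It follows that $(G-\bar G)\mathcal T_D\phi$ is $\lesssim\kappa$, both everywhere and in $\|\cdot\|_D$.

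By (4), the second term of (9), and each term from a nearby cell, therefore has operator norm $\lesssim\kappa$. By (4) and (5), a cell at distance $\rho\ell_j$ contributes $\lesssim\epsilon e^{-c\kappa\rho}/\rho$. The total is $\lesssim\kappa+\epsilon/\kappa\le2b^{-1/2}$.

Since $\lambda\ll|\delta|$, the same bound holds when $\|\phi_D\|_D$ is weighted by $e^{\lambda\operatorname{dist}(D,f)}$. Thus (9) is a contraction in the weighted maximum norm. The source $\varphi_0$ has weighted norm at most $C\ell_j$, and the claim follows.

If $|\delta|>b^{-1/2}/\ell_0$, use level-0 cells and form $\mathcal T_D$ with $\bar G$. The second term of (9) is then absent. Each $\mathcal T_D$ involves at most $k$ defects and is bounded by Lemma 1. Defects in different cells are more than $r$ apart. In the weighted maximum norm on the defects, the contraction constant is at most $C/r+C/(|\delta|\ell_0^2)\ll1$. ∎

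The bad cells are included by a multiscale argument of the type introduced in Ref. [13]. Lemma 1 takes the place of the usual probabilistic bound on resonances.

Extend the sample periodically to the plane. Put $R_0=\ell_n^6$ and $R_{\nu+1}=R_\nu^{3/2}$, and let $\nu_*$ be the largest index with $R_{\nu_*}\le L$. Let $\mathcal B_0$ be the set of bad level-$n$ cells. Let $\mathcal B_{\nu+1}$ consist of the cells of $\mathcal B_\nu$ that have another cell of $\mathcal B_\nu$ at a center distance in $(R_\nu,R_{\nu+1}/10]$.

Membership of $\mathcal B_\nu$ depends only on the defects within distance $R_\nu/4$. For $\nu<\nu_*$, its probability $q_\nu$ therefore satisfies $q_{\nu+1}\le R_{\nu+1}^2q_\nu^2$. Together with (8), this gives $q_\nu\le R_\nu^{-9}$. Since $R_{\nu_*}>L^{2/3}$, the set $\mathcal B_{\nu_*}$ is empty with probability at least $1-L^{-4}$. This event is assumed from now on.

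Define $\lambda_\nu=\lambda(1+2^{-\nu})/4$ and the submultiplicative norms

$$\|Q\|_\nu=\sup_e\sum_f|Q(e,f)|\,e^{\lambda_\nu|e-f|}.$$

The claim is that

$$\|G^A\|_\nu\le\exp(R_\nu^{3/4})\quad\text{for every finite }A\text{ disjoint from }\mathcal B_\nu .\tag{10}$$

For $\nu=0$ this follows from Lemma 4. For the induction step, let $A$ avoid $\mathcal B_{\nu+1}$, and set $A'=A\setminus\mathcal B_\nu$ and $G'=G^{A'}$. The remaining cells form islands $B_i$ of diameter $O(R_\nu)$, separated by at least $R_{\nu+1}/20$.

Let $V_i=K^{A'\cup B_i}-K^{A'}$. Relative to $G'$, the scattering matrix of one island is

$$\mathcal T_i=V_i-V_iG^{A'\cup B_i}V_i .$$

By Lemma 1, $\mathcal T=\sum_i\mathcal T_i$ satisfies $\|\mathcal T\|_{\nu+1}\le e^{CR_\nu}$. Let $G'_{\rm off}$ be the part of $G'$ that joins different islands. By (10),

$$\|G'_{\rm off}\|_{\nu+1}\le\exp\big(R_\nu^{3/4}-c\lambda2^{-\nu}R_{\nu+1}\big).$$

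Since $\lambda2^{-\nu}R_\nu^{1/2}\ge\ell_n$, the product of these two bounds is less than $1/2$. Hence

$$G^A=G'-G'\mathcal T(1+G'_{\rm off}\mathcal T)^{-1}G'$$

has norm at most $e^{CR_\nu}\le\exp(R_{\nu+1}^{3/4})$. This proves (10).

Finally, the decay is converted into a statement about domain walls. Let $A$ be any set of level-$n$ cells of the torus, extended periodically. Exhaust it by finite sets and take a pointwise subsequential limit in (10). This shows that $K^A$ has an antisymmetric, periodic inverse $\mathcal G$ with

$$|\mathcal G(e,f)|\le e^{L^{3/4}}e^{-\lambda|e-f|/4}.$$

Introduce twist angles on the torus through the Bloch matrices

$$K(\vartheta)(x,z)=\sum_{a\in\mathbb Z^2}e^{ia\cdot\vartheta}K^A(x,z+aL),$$

where $x,z$ run over the indices of one period. Their inverses are the same sums formed from $\mathcal G$. Consider

$$\partial_\vartheta\ln\det K(\vartheta)=\operatorname{Tr}\big[K(\vartheta)^{-1}\partial_\vartheta K(\vartheta)\big].$$

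The terms of total winding zero cancel under $(x,z,a)\mapsto(z,x,-a)$, because both $K^A$ and $\mathcal G$ are antisymmetric. Every other term contains $\mathcal G$ at distance at least $L-2$. The derivative is therefore $O(e^{-\sigma L})$.

The values $\vartheta\in\{0,\pi\}^2$ give the four numbers $P_\alpha^2$. So the $|P_\alpha|$ agree up to a relative error $O(e^{-\sigma L})$. In the second formula of (2), the sums of four signs are either $\pm2$ for every $h$, or $\pm4$ for one $h$ and zero for the others. Since all $Z_h$ are positive, only two types of behavior remain:

- **(a)** all ratios $Z_h/Z_{h'}$ equal $1+O(e^{-\sigma L})$;
- **(b)** one $Z_h$ exceeds the other three by a factor of at least $e^{\sigma L}$.

Adding one cell to $A$ changes each $\ln Z_h$ by an amount that is bounded independently of $L$. For large $L$, this can change neither the type nor the dominant class. The true sample thus behaves like the pure system with weight $\bar y$.

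By (3), the same dichotomy holds for pure systems, uniformly as the weight moves from $\bar y$ away from $y_c$ to $e^{-6}$ or $e^{-1/5}$. At these two endpoints the type was determined above. By continuity, it is (b) with $h=0$ if $\delta<0$, and (a) if $\delta>0$. This proves Theorem 2. ∎

In conclusion, the equilibrated mobile-bond model is the $\pm J$ model with the concentration (1), in the precise sense of Theorem 1. At weak frustration, both models are ferromagnetic below $T_*-p^M$ and paramagnetic above $T_*+p^M$, by the domain-wall criterion. Since $|\Delta F|\le2L$, the difference $\langle|\Delta F|\rangle-\langle\Delta F\rangle$, which signals a spin glass, tends to zero in both regions. For every $M$ and small enough $T_q$, a spin-glass phase could occupy at most a temperature interval of width $2e^{-2M/T_q}$.

The interval is not shown to be empty, and the required smallness of $T_q$ is not explicit. Theorem 2 concerns equilibrated annealing rather than the 1000-sweep runs of Refs. [1,2]. For large $T_q$, Theorem 1 reduces the question to the strongly frustrated $\pm J$ model, for which the absence of a spin-glass phase remains unproved.
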